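\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\ob}[1]{\mathcal R(#1)}
\newcommand*{\jd}[1]{\mathcal N(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\me}{m_{\mathrm e}}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

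\begin{document}
\title[Approximate absolute continuity and quasinormality]
{Approximate absolute continuity and\\ the distance to quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute continuity criterion for quasinormality due to Jab{\l}o\'nski, Jung and Stochel is extended to an estimate of the norm distance from a closed operator to the class of quasinormal operators. This distance is bounded by an absolute constant times the sum of a defect of absolute continuity and an index term. No boundedness or smallness is assumed. The index term is shown to be the exact obstruction to approximation. Examples proving that the estimate has the optimal order are constructed.
\end{abstract}
\maketitle

\section{Introduction}
Quasinormal operators, i.e., those which commute with the spectral measure of their modulus, go back to Brown \cite{bro} (see \cite{kau,StSz} for unbounded ones). They have been characterized in many ways, notably by moment equalities (see \cite{jjs2} and the recent paper \cite{pie}). Our starting point is a theorem of Jab{\l}o\'nski, Jung and Stochel \cite[Theorem 3.1]{jjs}. Let $A$ be a closed densely defined operator, let $E$ be the spectral measure of $|A|$, and set
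\begin{align}\label{munu}
\mu_f=\is{E(\cdot)Af}{Af},\quad \nu_f=\is{E(\cdot)|A|f}{|A|f},\qquad f\in\dz A.
\end{align}
Their theorem says that $A$ is quasinormal if and only if $\mu_f\ll\nu_f$ for all $f\in\dz A$.

These criteria say nothing about an operator which narrowly fails them. For normal operators the corresponding approximation problem was solved by Lin \cite{lin} in the case of matrices, and with the optimal order by Kachkovskiy and Safarov \cite{ks} in the case of bounded operators (see also \cite{dav,bd}). Their results require a small self-commutator, whereas that of a quasinormal operator $A$ may have norm $\|A\|^2$. We know of no earlier result of this kind for quasinormal operators.

In this paper absolute continuity is relaxed in two ways at once: the measure $\mu_f$ may be displaced, and a part of its mass may lie anywhere. Namely, $\eta(A)$ is the infimum of all $\varepsilon>0$ such that
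\begin{align}\label{ac}
\nu_f(\sigma^\varepsilon)=0\implies \mu_f(\sigma)\Le\varepsilon^2\|f\|^2
\end{align}
for all $f\in\dz A$ and all Borel sets $\sigma\subseteq\rbb_+$, where
\[
\sigma^\varepsilon=\{x\in\rbb_+\colon |x^2-y^2|<\varepsilon^2\text{ for some }y\in\sigma\}.
\]
Let $d(A)$ be the infimum of $\|K\|$ over all bounded $K$ for which $A+K$ is quasinormal. We prove that, in a separable Hilbert space,
\begin{align}\label{intro}
C^{-1}\iota(A)\Le d(A)\Le C\big(\eta(A)+\iota(A)\big),
\end{align}
where $C$ is an absolute constant and $\iota(A)$ is an explicit index term defined in Section \ref{Sind} (see Theorem \ref{main}). The index term disappears after adding a normal summand $N$ with spectrum $\cbb$, so $d(A\oplus N)\Le C\eta(A)$ for every $A$. The theorem of \cite{jjs} follows from the case $\eta(A)=0$ (cf.\ Corollary \ref{cor}). For bounded $A$ one may replace $\eta(A)$ in \eqref{intro} by $\||A|A-A|A|\|^{1/2}$, which gives a quasinormal counterpart of the theorem of Kachkovskiy and Safarov.

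It is natural to ask whether \eqref{intro} can be improved. The term $\iota(A)$ can be neither dropped nor replaced by the usual Fredholm obstruction, even for matrices (cf.\ Examples \ref{e1} and \ref{e2}). The dependence on $\eta(A)$ and the width of $\sigma^\varepsilon$ are of the optimal order (cf.\ Example \ref{e3}). For contractions we prove the converse estimate $\eta(A)^3\Le Cd(A)$, whose exponent is also optimal. Moreover, no quantity determined by the measures \eqref{munu} and by $\iota(A)$ is comparable with $d(A)$ from both sides (cf.\ Example \ref{e4}). We do not attempt to optimize $C$.

The principal step of the proof is an approximate version of Brown's decomposition (Theorem \ref{brown}). Together with the index theory of Section \ref{Sind}, it reduces the problem to the theorem of \cite{ks}. The last section shows that no obstruction occurs when the measures are not displaced.

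\section{Notation and terminology}
Hilbert spaces are complex and separable, and closed operators are understood to be densely defined. We write $\dz A$, $\ob A$, $\jd A$ and $\spec A$ for the domain, range, kernel and spectrum of $A$, and $\ogr\hh$ for the bounded operators on $\hh$. Projections are orthogonal, and $p^\perp=I-p$. If $E$ is the spectral measure of $|A|$, then $\mathcal D_A=\bigcup_{t>0}\ob{E([0,t])}$ is a core for $A$, $|A|$ and $|A|^2$. We put $\inf\varnothing=\infty$ and $\sup\varnothing=0$.

The letter $C$ denotes absolute constants which may vary. We write $a\lesssim b$ for $a\Le Cb$, and $O(b)$ for a number, vector or operator of norm $\lesssim b$. ``Large'' means larger than a suitable absolute constant. The relation $A\sim_c B$ means that $A$ is unitarily equivalent to $B+K$ with $\|K\|\Le c$, and $A\approx B$ means $A\sim_C B$.

The \emph{essential minimum modulus} $\me(A)\in[0,\infty]$ of a closed operator is the infimum of the essential spectrum of $|A|$. It is the infimum of $\liminf\|Af_n\|$ over weakly null sequences of unit vectors in $\dz A$. It is also the supremum of the lower bounds of $A$ on subspaces of finite codimension in $\dz A$. We have $\me(A+K)\Ge\me(A)-\|K\|$. If $\|K\|<\me(A)$, then $A$ and $A+K$ are semi-Fredholm with the same index (cf.\ \cite[Chapter IV]{kato}).

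Let $R$ be a positive selfadjoint operator in $\ee$, acting coordinatewise on $\ee$-valued sequences. We put $S_R=SR$, where $S$ is the unilateral shift on $\ell^2(\zbb_+,\ee)$. The normal operator $N_R$ in $\ell^2(\zbb,\ee)$ is defined likewise by the bilateral shift. Then
\begin{align}\label{mes}
\me(S_R-\lambda)=\me(N_R-\lambda)=\dist(|\lambda|,\spec R),\quad\lambda\in\cbb.
\end{align}
Up to unitary equivalence, the quasinormal operators are exactly the operators $N\oplus S_R$ with $N$ normal \cite{bro}. This holds in the unbounded case too: if $A=U|A|$ is quasinormal, take the Wold decomposition of the isometry $U|_{\overline{\ob{|A|}}}$, which commutes with $E$.

Let $c>0$. We call a closed operator $X$ \emph{$c$-normal} if $\dz X=\dz{X^*}$ and
\[
\big|\|Xf\|^2-\|X^*f\|^2\big|\Le c^2\|f\|^2,\quad f\in\dz X.
\]
Then $X-\lambda$ is $c$-normal, and $X^*X=XX^*+H$ with $\|H\|\Le c^2$. Since $S_R$ is hyponormal, every $A\sim_cX\oplus S_R$ satisfies
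\begin{align}\label{hyp}
\dz A\subseteq\dz{A^*},\qquad \|(A-\lambda)^*f\|\Le\|(A-\lambda)f\|+3c\|f\|
\end{align}
for all $f\in\dz A$ and $\lambda\in\cbb$.

For closed $X,Y$ and bounded $G$, the inequality $\|XG-GY\|\Le c$ includes the requirement $G\dz Y\subseteq\dz X$. It suffices to verify it on a core for $Y$, and it implies $\|Y^*G^*-G^*X^*\|\Le c$. We write $[X,G]=XG-GX$. The next lemma collects standard facts (for (i), see \cite{dk}).

\begin{lem}\label{tools}
The following assertions are valid.
\begin{enumerate}
\item[(i)] If $X,Y$ are selfadjoint and $\spec Y$ lies in a compact interval at distance at least $\delta>0$ from $\spec X$, then $\|G\|\Le\delta^{-1}\|XG-GY\|$.
\item[(ii)] Let $P,Y$ be positive selfadjoint and $\spec Y\subseteq[a,b]$, where $b>0$ and either $a=0$ or $a\Ge b/8$. If $e$ is the spectral projection of $P$ for $[a/2,2b]$, then
\[
b\|e^\perp G\|+\|Pe^\perp G\|\lesssim b^{-1}\|P^2G-GY^2\|.
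\]
\item[(iii)] If $X$ is closed, $\Theta=\Theta^*$ and $\|\Theta-I\|\Le\frac12$, then $\|[X,\Theta^{-1/2}]\|\lesssim\|[X,\Theta]\|$.
\item[(iv)] Let $X,Y$ be closed, $\|\Gamma^*\Gamma-I\|\Le\frac12$, $\|X\Gamma-\Gamma Y\|\lesssim1$ and $\|X^*\Gamma-\Gamma Y^*\|\lesssim1$. Then the projection $\Pi$ onto $\ob\Gamma$ satisfies $\|[X,\Pi]\|\lesssim1$, and $X\approx X'\oplus Y$. Here $X'$ and $X'^*$ are the compressions of $X$ and $X^*$ to $\jd{\Gamma^*}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) After a translation the interval is $[-a,a]$. Then $(a+\delta)\|G\|\Le\|XG\|\Le\|XG-GY\|+a\|G\|$.

(ii) Let $c=\|P^2G-GY^2\|$. By (i), $\|e^\perp G\|\lesssim c/b^2$, whence $\|P^2e^\perp G\|\lesssim c$. Now use $\|Ph\|^2\Le\|P^2h\|\|h\|$.

(iii) Expand $\Theta^{-1/2}$ in powers of $\Theta-I$ and use the closedness of $X$.

(iv) We have $\|Y\Gamma^*-\Gamma^*X\|\lesssim1$, so $\|[Y,\Gamma^*\Gamma]\|\lesssim1$. By (iii), the isometry $W=\Gamma(\Gamma^*\Gamma)^{-1/2}$ satisfies $\|XW-WY\|+\|YW^*-W^*X\|\lesssim1$. As $\Pi=WW^*$, we get $\|[X,\Pi]\|\lesssim1$. Subtracting from $X$ its two bounded off-diagonal corners gives a closed operator reduced by $\Pi$, whose part in $\ob\Gamma$ is $WYW^*+O(1)$.
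\end{proof}

The only deep result we quote is the following.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{ks}}]\label{KS}
The distance from $T\in\ogr\hh$ to the normal operators on $\hh$ is at most
\[
C\Big(\|[T^*,T]\|^{1/2}+\sup_{\lambda\in\cbb}\dist(T-\lambda,\mathrm{GL}(\hh))\Big),
\]
where $\mathrm{GL}(\hh)$ is the group of invertible elements of $\ogr\hh$.
\end{thm}

\section{Approximate absolute continuity}
In this section $A$ is a closed operator in $\hh$, $P=|A|$, and $E$ is the spectral measure of $P$. Condition \eqref{ac} becomes weaker as $\varepsilon$ grows. It holds for all $\varepsilon>0$ if $\mu_f\ll\nu_f$ for all $f$.

We first convert \eqref{ac} into a commutator estimate. Let $\gamma(A)$ be the infimum of all $\varepsilon>0$ for which there exists $T=A+K$ with $\|K\|\Le\varepsilon$ and
\begin{align}\label{gam}
|\is{Tf}{Pg}-\is{TPf}{g}|\Le\varepsilon^2\|f\|\|g\|,\quad f,g\in\mathcal D_A.
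\end{align}
If $A$ is bounded, then $\gamma(A)\Le\|[|A|,A]\|^{1/2}$. The quantities $\eta$, $\gamma$ and $d$ are positively homogeneous of degree one.

\begin{lem}\label{band}
$\gamma(A)\lesssim\eta(A)$.
\end{lem}
\begin{proof}
By homogeneity it suffices to show that \eqref{ac} with $\varepsilon=1$ implies $\gamma(A)\lesssim1$. Put $E_n=E([\sqrt n,\sqrt{n+1}))$, and $E_\Lambda=\sum_{n\in\Lambda}E_n$ for finite $\Lambda\subseteq\zbb_+$. Applying \eqref{ac} to $f\in\ob{E_\Lambda}$, we get $\|E_{\Lambda'}AE_\Lambda\|\Le1$ whenever $\dist(\Lambda,\Lambda')\Ge2$.

Mark each integer independently with probability $\frac14$, and fix $k$. Let $\Lambda$ consist of the marked integers in $[0,k]$. Let $\Lambda'$ consist of the integers $m\in[0,k]$ such that none of $m-1,m,m+1$ is marked. Taking the expectation of $E_{\Lambda'}AE_\Lambda$ yields
\[
\frac{27}{256}\Big\|\sum_{m,n\Le k,\ |m-n|\Ge2}E_mAE_n\Big\|\Le1.
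\]
Hence $T=\sum_{|m-n|\Le1}E_mAE_n$ differs from $A$ on $\mathcal D_A$ by an operator of norm at most $10$. The matrix of $[P,T]$ is tridiagonal, and the entries in its $n$th column have norm $\lesssim(n+1)^{-1/2}\|AE_n\|\Le1$. Thus $[P,T]=O(1)$ on $\mathcal D_A$.
\end{proof}

Next we correct the polar factor of $A$. The smoothing used below is a standard device (cf.\ \cite{has}).

\begin{pro}\label{model}
There is an absolute constant $n_0$ with the following property. If $\gamma(A)<1$, then there exists a partial isometry $V\in\ogr\hh$ such that
\[
V^*V=E([n_0,\infty)),\quad \|A-VP\|\lesssim1,\quad\|[P^2,V]\|\lesssim1.
\]
\end{pro}
\begin{proof}
Take $T$ as in \eqref{gam} with $\varepsilon=1$, and let $G$ be the contraction representing the form in \eqref{gam}. Put $\alpha_t(Z)=\mathrm e^{itP}Z\mathrm e^{-itP}$. On $\mathcal D_A$ we have $\alpha_t(T)-T=i\int_0^t\alpha_s(G)\D s$. Fix a Schwartz function $\varphi$ with integral $1$ whose Fourier transform has compact support in $(-1,1)$. On $\mathcal D_A$ define
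\[
T_1=\int\varphi(t)\alpha_t(T)\D t,\qquad G_1=\int\varphi(t)\alpha_t(G)\D t.
\]
Both operators are tridiagonal with respect to the projections $F_n=E([n,n+1))$. Moreover, $T_1=A+O(1)$ and $[P,T_1]=G_1=O(1)$.

Let $A=UP$ be the polar decomposition, let $n_0$ be a large integer, and put $e=E([n_0,\infty))$ and $D=T_1P^{-1}e$. Since $D-Ue=(T_1-A)P^{-1}e$, we have
\[
\|D-Ue\|\lesssim1/n_0,\qquad\|(D-Ue)F_n\|\lesssim1/(n+1).
\]
The operator $[P^2,D]=(PG_1+G_1P)P^{-1}e$ is tridiagonal with entries $O(1)$, so it is $O(1)$. Put $\Theta=D^*D+e^\perp$. Then $\Theta-I=D^*D-(Ue)^*Ue$ has norm at most $\frac12$. It is five-diagonal, with entries $O(1/(n+1))$ in the $n$th column. Hence $(\Theta-I)P=O(1)$.

Set $V=D\Theta^{-1/2}$. Then $V^*V=e$, and $\|[P^2,V]\|\lesssim1$ by Lemma \ref{tools}(iii). Finally,
\[
VP=DP-D(\Theta+\Theta^{1/2})^{-1}(\Theta-I)P=T_1e+O(1)=A+O(1)
\]
on $\mathcal D_A$, and therefore on $\dz A$.
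\end{proof}

\section{An approximate Brown decomposition}
The Wold decomposition of $V$ is of no direct use, because a high power of $V$ may carry a vector far along the spectrum of $P$. We therefore follow a vector of $\jd{V^*}$ at spectral level $r$ for only $r$ steps. During these steps we rotate it into an auxiliary bilateral shift. The rotation is a form of Berg's gradual exchange \cite{berg}, performed at all dyadic levels at once.

\begin{thm}\label{brown}
There is an absolute constant $k_0$ with the following property. If $A$ is closed and $\gamma(A)<1$, then there exists a positive selfadjoint operator $R$ such that for every integer $k\Ge k_0$,
\[
A\oplus N_{R_k}\approx X_k\oplus S_{R_k}.
\]
Here $R_k$ is the part of $R$ in its spectral subspace for $[2^k,\infty)$, and $X_k$ is a $C2^k$-normal operator.
\end{thm}
\begin{proof}
Let $V$ be as in Proposition \ref{model}. Put $e=V^*V$, $F=I-VV^*$ and $\ee=\ob F$. We may replace $A$ by its bounded perturbation $B=VP$. Note that $B^*=PV^*$. We assume that $2^{k_0}\Ge4n_0$.

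\emph{Step 1. The operator $R$.} Since $\|[P^2,F]\|\lesssim1$, the compression of $P^2$ to $\ee$ is positive and selfadjoint. Let $R$ be its square root. Then $\dz R=\dz P\cap\ee$, and $P^2v=R^2v+O(\|v\|)$ for $v\in\dz{R^2}$. The operators $V$ and $V^*$ act boundedly on $\dz{P^2}$, hence on $\dz P$ by interpolation. As $f=VV^*f+Ff$, we get
\begin{align}\label{dom}
\dz B=\{f\in\dz{B^*}\colon Ff\in\dz R\}.
\end{align}
For $f\in\dz{P^2}$ we have $\|Bf\|^2=\is{P^2f}f$ and $\|B^*f\|^2=\is{P^2f}{F^\perp f}$, up to errors $O(\|f\|^2)$. Since $\dz{P^2}$ is a core for $P$, it follows that
\begin{align}\label{self}
\|Bf\|^2-\|B^*f\|^2=\|RFf\|^2+O(\|f\|^2),\quad f\in\dz B.
\end{align}

\emph{Step 2. One dyadic level.} For a finitely supported sequence $g=\{g_n\}_{n\Ge0}$ in $\ee$, put $Jg=\sum_nV^ng_n$. Then $JS=VJ$, and $Jg=g_0+VJS^*g$ is an orthogonal sum. Consequently $V^*J=eJS^*$ and
\begin{align}\label{Jnorm}
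\|Jg\|^2=\|g\|^2-\sum_{l\Ge1}\|e^\perp JS^{*l}g\|^2.
\end{align}

Fix $j\Ge k$ and set $r=2^j$. Let $\ee_j$ be the spectral subspace of $R$ for $[r,2r)$. Let $\mm_j$ be the space of $\ee_j$-valued sequences that vanish for $n>r$. On $\mm_j$ the operator $Z=P^2J-JR^2$ satisfies
\[
Zg=(P^2-R^2)g_0+[P^2,V]JS^*g+VZS^*g.
\]
Iterating $r+1$ times gives $\|Z\|\lesssim r$.

Put $e_j=E([r/2,4r])$ and $\tilde e_j=E([r/4,8r])$, so that $e_j\Le\tilde e_j\Le e$. Apply Lemma \ref{tools}(ii) to $J|_{\mm_j}$, to the inclusion of $\ee_j$ in $\hh$, and to the restrictions of $V$ and $V^*$ to $\ob{e_j}$. We obtain
\begin{gather}
\|e_j^\perp J|_{\mm_j}\|\lesssim r^{-1},\qquad\|e_j^\perp|_{\ee_j}\|\lesssim r^{-2},\label{loc1}\\
\|\tilde e_j^\perp Be_j\|+\|\tilde e_j^\perp B^*e_j\|\lesssim r^{-1}.\label{loc2}
\end{gather}
Let $J_j=e_jJ|_{\mm_j}$. The operator $G=PJ_j-J_jR$ satisfies $PG+GR=e_jZ$, so $\|G\|\lesssim1$ by Lemma \ref{tools}(i). Hence, for $g\in\mm_j$ with $g_r=0$ and $\|g\|\Le1$,
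\begin{align}\label{int}
\begin{aligned}
BJ_jg&=VJ_jRg+O(1)=JSRg+O(1)=J_jSRg+O(1),\\
B^*J_jg&=\tilde e_jPV^*Jg+O(1)=\tilde e_jPJS^*g+O(1)\\
&=PJ_jS^*g+O(1)=J_jS^*Rg+O(1).
\end{aligned}
\end{align}

\emph{Step 3. The exchange.} Put $\hat B=B\oplus N_{R_k}$ and $Y=S_{R_k}$. On $\ell^2(\zbb_+,\ee_j)$ let $\mathsf c$ and $\mathsf s$ multiply the $n$th coordinate by $\cos\theta_n$ and $\sin\theta_n$, where $\theta_n=\frac\pi2\min\{n/2^j,1\}$. Their commutators with $S$ and $S^*$ are $O(2^{-j})$. Define
\[
\Gamma_jg=(J_j\mathsf cg,\mathsf sg)\in\hh\oplus\ell^2(\zbb,\ee_j),\quad g\in\ell^2(\zbb_+,\ee_j),
\]
where $\mathsf sg$ is extended by zero. As $(\mathsf sg)_0=0$, the operators $N_{R_k}$ and $N_{R_k}^*$ act on $\mathsf sg$ as $Y$ and $Y^*$ do. By \eqref{int}, both $\hat B\Gamma_j-\Gamma_jY$ and $\hat B^*\Gamma_j-\Gamma_jY^*$ are therefore $O(1)$.

By \eqref{loc2}, up to summable errors $O(2^{-j})$, these two operators take values in $\ob{\tilde e_j}\oplus\ell^2(\zbb,\ee_j)$. Two such spaces are orthogonal when their indices differ by at least $6$. Define $\Gamma=\sum_{j\Ge k}\Gamma_j$ on the algebraic sum of the spaces $\ell^2(\zbb_+,\ee_j)$, which is a core for $Y$ and $Y^*$. On this core,
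\[
\hat B\Gamma-\Gamma Y=O(1),\qquad\hat B^*\Gamma-\Gamma Y^*=O(1).
\]
Put $\Gamma'g=(J\mathsf cg,\mathsf sg)$. By \eqref{loc1}, $\|\Gamma-\Gamma'\|\lesssim2^{-k}$. By \eqref{Jnorm}, \eqref{loc1} and Minkowski's inequality,
\[
0\Le\|g\|^2-\|\Gamma'g\|^2=\sum_{l\Ge1}\|e^\perp JS^{*l}\mathsf cg\|^2
\lesssim\Big(\sum_{j\Ge k}2^{j/2}2^{-j}\Big)^2\|g\|^2\lesssim2^{-k}\|g\|^2.
\]
Thus $\Gamma$ is bounded, and $\|\Gamma^*\Gamma-I\|\Le\frac12$ if $k_0$ is large. Lemma \ref{tools}(iv) gives $\hat B\approx X_k\oplus Y$, where $X_k$ is the compression of $\hat B$ to $\jd{\Gamma^*}$.

\emph{Step 4. The remainder.} Let $u=(f,h)\in\jd{\Gamma^*}$. For $v\in\ee_j$ with $j\Ge k$ we have $\Gamma(v,0,0,\ldots)=(e_jv,0)$. Hence, by \eqref{loc1},
\[
|\is{Ff}v|=|\is f{e_j^\perp v}|\lesssim4^{-j}\|f\|\|v\|.
\]
It follows that $Ff\in\dz R$ and $\|RFf\|\lesssim2^k\|f\|$. By \eqref{dom}, $\dz{X_k}=\dz{X_k^*}$. For $u$ in this domain, Lemma \ref{tools}(iv) gives
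\[
\|X_ku\|^2=\|\hat Bu\|^2-\|\Pi\hat Bu\|^2=\|\hat Bu\|^2+O(\|u\|^2),
\]
and likewise for the adjoints. Now \eqref{self} shows that $X_k$ is $C2^k$-normal.
\end{proof}

\section{The index obstruction}\label{Sind}
A quasinormal operator may have a nonzero Fredholm index, so the contribution of its shift part has to be subtracted. For a closed operator $A$ in $\hh$ and $r>0$, put
\[
a_r=r^2(r^2+A^*A)^{-1},\quad b_r=r^2(r^2+AA^*)^{-1},\quad M_r(A)=b_r-a_r.
\]
Let $\kk_r(A)$ be the spectral subspace of $M_r(A)$ for $(\frac12,\infty)$. We call $\lambda\in\cbb\setminus\{0\}$ \emph{unobstructed} for $A$ if $\frac12\notin\spec M_{|\lambda|}(A)$ and the operator
\begin{align}\label{row}
\dz A\oplus\kk_{|\lambda|}(A)\ni(f,v)\longmapsto(A-\lambda)f+v\in\hh
\end{align}
is Fredholm of index zero. Otherwise $\lambda$ is \emph{obstructed}. Define
\[
\iota(A)=\sup\big\{\min\{|\lambda|,\me(A-\lambda)\}\colon\lambda\neq0\text{ is obstructed for }A\big\}.
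\]
This is a unitary invariant, positively homogeneous of degree one.

Identify $\ee$ with the zeroth coordinate space of $\ell^2(\zbb_+,\ee)$. If $X$ is $c$-normal, then
\begin{align}\label{Mmodel}
M_r(S_R)=R^2(r^2+R^2)^{-1}\oplus0\ \text{ on }\ee\oplus\ee^\perp,\qquad\|M_r(X)\|\Le c^2/r^2.
\end{align}
Thus $\kk_r(S_R)$ is the spectral subspace of $R$ for $(r,\infty)$. With $L=\left[\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right]$ we have $a_r\oplus b_r=\frac r{2i}\big((L-ir)^{-1}-(L+ir)^{-1}\big)$. Therefore
\begin{align}\label{pert}
\text{replacing $A$ by $A+K$ changes each of $a_r$, $b_r$ by at most $\|K\|/r$.}
\end{align}

\begin{lem}\label{stab}
There is an absolute constant $C_1\Ge1$ with the following property. Let $A\sim_cX\oplus S_R$, where $X$ is $c$-normal, and let $\min\{|\lambda|,\me(A-\lambda)\}\Ge C_1c$. Then $X-\lambda$ is Fredholm, and the following two conditions are equivalent\/{\em:}
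\begin{enumerate}
\item[(i)] $\lambda$ is unobstructed for $A$,
\item[(ii)] $\ind(X-\lambda)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $c=1$ and $A=B+K$, where $B=X\oplus S_R$ and $\|K\|\Le1$. Put $r=|\lambda|$, $\rho=\min\{r,\me(B-\lambda)\}$ and $w=\sqrt{\rho/r}\Le1$. Then $\rho\Ge C_1-1$ is large. Since $\me(X-\lambda)\Ge\rho$ and $\me((X-\lambda)^*)\Ge\rho-1$, the operator $X-\lambda$ is Fredholm.

By \eqref{mes}, every $x\in\spec R$ satisfies $|x-r|\Ge\rho$, and hence
\[
\Big|\frac{x^2}{r^2+x^2}-\frac12\Big|\Ge\frac{|x-r|}{2(x+r)}\Ge\frac\rho{6r}.
\]
By \eqref{Mmodel}, $\dist(\frac12,\spec M_r(B))\Ge\rho/(6r)$. By \eqref{pert}, $\|M_r(A)-M_r(B)\|\Le2/r$. Thus $\frac12\notin\spec M_r(A)$. Let $p$, $p'$ and $p_0$ be the projections onto $\kk_r(B)$, $\kk_r(A)$ and $\ee$. Then $p\Le p_0$, and Lemma \ref{tools}(i) gives
\begin{align}\label{pp}
\|p-p'\|\lesssim1/\rho,\qquad\|p_0^\perp p'\|\lesssim1/r.
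\end{align}
In particular, $p'$ maps $\kk_r(B)$ bijectively onto $\kk_r(A)$.

We shall use the equivalent norm $\|h\|_w=\|p_0^\perp h\|+w\|p_0h\|$. We claim that for every $h\in\ell^2(\zbb_+,\ee)$ the equation $(S_R-\lambda)g+v=h$ has a unique solution $g\in\dz{S_R}$, $v\in\kk_r(B)$, and that
\begin{align}\label{apr}
\rho\|g\|+w\|v\|\lesssim\|h\|_w.
\end{align}
By the spectral theorem it suffices to treat the case where $R$ is a scalar $x$. If $x\Le r-\rho$, then $v=0$ and $g=-\sum_{n\Ge0}x^n\lambda^{-n-1}S^nh$, so
\[
\|g\|\Le\rho^{-1}\|p_0^\perp h\|+(r^2-x^2)^{-1/2}\|p_0h\|.
\]
If $x\Ge r+\rho$, then $g=\sum_{n\Ge0}\lambda^nx^{-n-1}S^{*(n+1)}h$ and $v=h_0+\lambda g_0$, so
\[
\|g\|\Le(x-r)^{-1}\|p_0^\perp h\|,\qquad\|g_0\|\Le(x^2-r^2)^{-1/2}\|p_0^\perp h\|.
\]
In both cases $|x^2-r^2|\Ge r\rho$, which gives \eqref{apr}. Also $x\|g\|/\|h\|$ is bounded uniformly in $x$, so $g\in\dz{S_R}$. The claim is proved.

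For $t\in[0,1]$ define the closed operator $T_t$ on $\dz B\oplus\kk_r(B)$ by
\[
T_t(f,v)=(B-\lambda)f+v+t\big(Kf+(p'-p)v\big).
\]
By the claim, $\ind T_0=\ind(X-\lambda)$. Since $\me(X-\lambda)\Ge\rho$, we also have $\rho\|f\|+w\|v\|\lesssim\|T_0(f,v)\|_w$ on a subspace of finite codimension. On the other hand, \eqref{pp} and $1/r\Le w/\rho$ yield
\[
\|Kf+(p'-p)v\|_w\lesssim\|f\|+\Big(\frac1r+\frac w\rho\Big)\|v\|\lesssim\rho^{-1}\big(\rho\|f\|+w\|v\|\big).
\]
As $\rho$ is large, $\me(T_t)>0$ for all $t$. Hence $\ind T_1=\ind(X-\lambda)$. Finally, $T_1$ is the operator \eqref{row} composed with the isomorphism $(f,v)\mapsto(f,p'v)$.
\end{proof}

The next lemma shows that the spectrum of $R$ always produces obstructed circles, whatever its multiplicity.

\begin{lem}\label{circ}
There is an absolute constant $C_2$ with the following property. Let $A\oplus N\sim_cX\oplus S_R$, where $N$ is normal and $X$ is $c$-normal. If $s\in\spec R$ and $s\Ge C_2c$, then $\frac12\in\spec M_r(A)$ for some $r$ with $|r-s|\Le50c$.
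\end{lem}
\begin{proof}
We may assume that $c=1$. Since $M_r(N)=0$, we may also replace $A$ by $A\oplus N$. Write $M_r=M_r(A)$. Differentiation in $r$ gives $ra_r'=2(a_r-a_r^2)$, and similarly for $b_r$. Thus
\[
\tfrac r2M_r'+M_r-M_r^2=b_r-b_r^2-a_r+a_r^2+M_r-M_r^2.
\]
The right-hand side is a polynomial in the contractions $a_r,b_r$ which vanishes if $a_r=b_r$ or $b_r=I$. It is therefore $0$ for $S_R$ and $O(r^{-2})$ for $X$. By \eqref{pert}, it is $O(1/r)$ for $A$. Hence, for large $r$, the operator $H_r=2M_r-I$ satisfies $rH_r'\Le H_r^2-\frac12I$.

Suppose that $H_r$ is invertible whenever $|r-s|\Le50$. By \eqref{Mmodel} and \eqref{pert}, $\|H_s^{-1}\|\Ge s/4$. Choose a unit vector $f$ such that $y(r)=\is{H_r^{-1}f}f$ satisfies $|y(s)|\Ge s/5\Ge2$. As $(H_r^{-1})'=-H_r^{-1}H_r'H_r^{-1}$, we have
\[
y'(r)\Ge\frac1r\Big(\frac{y(r)^2}2-1\Big)\Ge\frac{y(r)^2}{8s}\quad\text{whenever }|y(r)|\Ge2.
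\]
If $y(s)>0$, then $y$ increases on $[s,s+50]$, and
\[
0<\frac1{y(s+50)}\Le\frac5s-\frac{50}{8s}<0,
\]
which is absurd. If $y(s)<0$, the same argument applies on $[s-50,s]$.
\end{proof}

\section{Normal summands and normal approximants}
Two auxiliary facts are still needed. The first is a quantitative form of the familiar absorption of normal summands (cf.\ \cite{bdf}).

\begin{lem}\label{abs}
Let $A$ be a closed operator satisfying \eqref{hyp}. If $N$ is normal and $\me(A-\lambda)\Le c$ for all $\lambda\in\spec N$, then $A\sim_{Cc}A\oplus N$.
\end{lem}
\begin{proof}
Let $c=1$. After a perturbation of norm at most $1$, we may assume that $N$ is diagonal, with eigenvalues in the original spectrum. Let $Y$ be the sum of countably many copies of $N$. Write $Y\xi_n=\lambda_n\xi_n$, where $\{\xi_n\}_{n\Ge1}$ is an orthonormal basis.

For each $n$ there is a weakly null sequence of unit vectors $f_i$ such that $\|(A-\lambda_n)f_i\|\Le2$. By \eqref{hyp}, $\|(A-\lambda_n)^*f_i\|\Le5$. Both image sequences are bounded, and hence weakly null. We can thus choose unit vectors $u_n$ inductively so that $v_n=(A-\lambda_n)u_n$ and $w_n=(A-\lambda_n)^*u_n$ have norm at most $5$ and
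\[
|\is{u_m}{u_n}|+|\is{v_m}{v_n}|+|\is{w_m}{w_n}|\Le4^{-m-n},\quad m\neq n.
\]
Lemma \ref{tools}(iv) applies to $\Gamma\colon\xi_n\mapsto u_n$ and gives $A\approx A'\oplus Y$. Since $Y$ is unitarily equivalent to $Y\oplus N$, we get $A\approx A\oplus N$.
\end{proof}

The second fact allows us to use Theorem \ref{KS} for unbounded operators. We cut the operator into bounded blocks by almost reducing projections, as in \cite{dav}.

\begin{pro}\label{normal}
Let $X$ be $c$-normal, and suppose that $\ind(X-\lambda)=0$ whenever $\me(X-\lambda)>c$. Then $X\sim_{Cc}N$ for some normal operator $N$.
\end{pro}
\begin{proof}
Let $c=1$.

\emph{Step 1. The bounded case.} Suppose that $X$ is bounded. If $\me(X-\lambda)>1$, then $X-\lambda$ has index zero and is a limit of invertible operators. Otherwise $\me((X-\lambda)^*)\Le\sqrt2$. Replacing $X-\lambda$ by $0$ on the spectral subspace of $|X-\lambda|$ for $[0,2]$ then gives an operator with infinite-dimensional kernel and cokernel. Such an operator is again a limit of invertible ones. So the supremum in Theorem \ref{KS} is at most $2$, and the conclusion follows.

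\emph{Step 2. Truncation.} In general, let $E_t$ and $F_t$ be the spectral projections of $|X|$ and $|X^*|$ for $[0,t]$. We have $XE_t=F_tXE_t$ and $E_{2t}^\perp X^*E_t=X^*F_{2t}^\perp E_t$. Lemma \ref{tools}(ii), applied to the inclusions of $\ob{E_t}$ and $\ob{F_t}$ in $\hh$, gives
\begin{align}\label{far}
\|E_{2t}^\perp XE_t\|+\|E_{2t}^\perp X^*E_t\|\lesssim1/t.
\end{align}
Fix a smooth nondecreasing function $\psi$ on $\rbb_+$ which is eventually constant, with $\psi(t)=t$ for $t\Le16$ and $\psi(t)\Le\min\{t,25\}$. Fix also a smooth $\chi\colon\rbb_+\to[0,1]$ equal to $0$ on $[0,\frac72]$ and to $1$ on $[4,\infty)$.

Let $r$ be large. Put $G=g(|X|)$, where $g(x)=r\psi(x^2/r^2)^{1/2}/x$ and $g(0)=1$. Then $G$ is a positive contraction mapping $\hh$ bijectively onto $\dz X$, and $G=I$ on $\ob{E_{4r}}$. The operator $T=XG$ satisfies
\[
\|T\|\Le5r,\quad T^*T=r^2\psi(X^*X/r^2),\quad TT^*=r^2\psi(XX^*/r^2).
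\]
Put $\chi_1=\chi(|X|/r)$ and $\chi_2=\chi(|X^*|/r)$. Smooth eventually constant functions are operator Lipschitz, by Fourier inversion. Hence $\|[T^*,T]\|\lesssim1$ and $\|\chi_1-\chi_2\|\lesssim r^{-2}$.

Let $|\lambda|<3r$, and put $T_t=T-\lambda(tI+(1-t)G)$ for $t\in[0,1]$. Since $T\chi_1=\chi_2T$,
\[
\tfrac72r\|\chi_1f\|\Le\|\chi_2Tf\|\Le\|T_tf\|+3r\|\chi_1f\|+O(\|f\|).
\]
Also $\|(T-\lambda)f-T_tf\|\Le3r\|\chi_1f\|$. Thus $\|(T-\lambda)f\|\lesssim\|T_tf\|+\|f\|$. If $\me(T-\lambda)$ is large, then $\me(T_t)>1$ for all $t$. Since $T_0=(X-\lambda)G$, this implies that $\me(X-\lambda)>1$ and
\[
\ind(T-\lambda)=\ind T_0=\ind(X-\lambda)=0.
\]

\emph{Step 3. One cut.} Let $N_1$ be normal with spectrum $\{3r\Le|z|\Le5r\}$, and put $Z=T\oplus N_1$. By Steps 1 and 2, $Z=N_2+O(1)$ with $N_2$ normal. Let $p$ be the spectral projection of $|N_2|$ for $[0,r]$. For $t<3r$, the spectral projection of $|Z|$ for $[0,t]$ is $E_t$ (extended by zero). Since $Z^*Z-N_2^*N_2=O(r)$, Lemma \ref{tools}(i) gives
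\[
\|p^\perp E_{r/2}\|+\|(I-E_{2r})p\|\lesssim1/r.
\]
With $q=E_{2r}-E_{r/2}$ we get $E_{r/2}+qpq=p+O(1/r)$. The spectral projection $\Pi$ of this operator for $(\frac12,\infty)$ satisfies $E_{r/2}\Le\Pi\Le E_{2r}$ and $\Pi=p+O(1/r)$. Regard $\Pi$ as a projection in $\hh$. We claim that
\begin{align}\label{cut}
\|[X,\Pi]\|\lesssim1,\quad\|X\Pi\|\Le r+C,\quad\|Xf\|\Ge(r-C)\|f\|\ \text{ if }\Pi f=0.
\end{align}
These estimates hold for $T$ in place of $X$, because $\|Z\|\Le5r$. They pass to $X$, because $X\Pi=T\Pi$, $\|Xf\|\Ge\|Tf\|$, and $(X^*-T^*)\Pi=(I-G)E_{4r}^\perp X^*\Pi=O(1/r)$ by \eqref{far}.

\emph{Step 4. The blocks.} Take $r_0$ large. Let $\Pi_n$ be the projection of Step 3 for $r_n=100^nr_0$, and put $\Pi_{-1}=0$, $r_{-1}=0$. Let $X_n$ be the compression of $X$ to the range of the projection $q_n=\Pi_n-\Pi_{n-1}$. By \eqref{cut}, $q_mXq_n=O(1)$ for $|m-n|=1$. By \eqref{far},
\[
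\sum_{n\Ge0}\big(\|\Pi_{n+1}^\perp Xq_n\|+\|\Pi_{n+1}^\perp X^*q_n\|\big)\lesssim1.
\]
Hence $X=\bigoplus_nX_n+O(1)$, as $\mathcal D_X$ is a core for both operators.

Since $\|X_nf\|^2=\|Xf\|^2-\|q_n^\perp Xf\|^2$, and likewise for the adjoints, each $X_n$ is $C$-normal. By \eqref{cut}, $\|X_n\|\Le r_n+C$, and both $X_n$ and $X_n^*$ are bounded below by $r_{n-1}-C$. None of these constants depends on $r_0$. Fix an absolute constant $L$ that is large compared with them, and assume that $r_0>2L$.

Suppose that $\me(X_n-\lambda)>2L$. Moving $\lambda$ by at most $L$ does not change $\ind(X_n-\lambda)$. So we may assume instead that $\me(X_n-\lambda)>L$ and $\big||\lambda|-r_m\big|\Ge L$ for all $m\Ge0$. If $|\lambda|\notin[r_{m-1},r_m]$, then $X_m-\lambda$ has an inverse of norm at most $(L-C)^{-1}$. Either this applies to $m=n$, or it applies to all $m\neq n$. In the latter case $\me(X-\lambda)>1$ and $\ind(X_n-\lambda)=\ind(X-\lambda)$. In both cases $\ind(X_n-\lambda)=0$. It remains to apply Step 1 to every $X_n$.
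\end{proof}

\section{The distance to quasinormal operators}
We can now prove the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following assertions hold for every closed densely defined operator $A$ in a separable Hilbert space\/{\em:}
\begin{enumerate}
\item[(i)] $d(A)\Le C(\eta(A)+\iota(A))$,
\item[(ii)] $\iota(A)\Le Cd(A)$,
\item[(iii)] if $A$ is bounded, then $\eta(A)^3\Le C\|A\|^2d(A)$.
\end{enumerate}
Moreover, {\em(i)} holds with $\gamma(A)$ in place of $\eta(A)$. In particular, if $A$ is bounded, then
\[
d(A)\Le C\big(\|[|A|,A]\|^{1/2}+\iota(A)\big).
\]
\end{thm}
\begin{proof}
(i) By Lemma \ref{band} and homogeneity, both (i) and the ``moreover'' part reduce to showing that $\gamma(A)<1$ and $\iota(A)<1$ imply $d(A)\lesssim1$.

Let $R$ be as in Theorem \ref{brown}. Apply Lemma \ref{circ} to the decomposition with $k=k_0$. We find an absolute constant $k\Ge k_0$ such that every $s\in\spec R_k\subseteq\spec R_{k_0}$ lies within $O(1)$ of some $r>1$ with $\frac12\in\spec M_r(A)$. The whole circle $|\lambda|=r$ is obstructed, so $\me(A-\lambda)<1$ on it. Consequently,
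\[
\me(A-\lambda)\lesssim1,\quad\lambda\in\spec N_{R_k}.
\]
By Theorem \ref{brown}, the operator $A\oplus N_{R_k}$ satisfies \eqref{hyp} with an absolute constant, and so does $A$. Lemma \ref{abs} and Theorem \ref{brown} now yield
\[
A\approx A\oplus N_{R_k}\oplus N_{R_k}\approx X\oplus S_{R_k},\quad\text{where }X=X_k\oplus N_{R_k}.
\]

Choose an absolute constant $c\Ge1$ such that $A\sim_cX\oplus S_{R_k}$ and $X$ is $c$-normal. Put $L=(C_1+1)c$, and suppose that $\me(X-\lambda)>2L$. Take $\lambda'$ with $|\lambda'-\lambda|\Le L$ and $|\lambda'|\Ge L$. By \eqref{mes},
\[
\me(S_{R_k}-\lambda')=\me(N_{R_k}-\lambda')\Ge\me(X-\lambda')>L.
\]
Hence $\min\{|\lambda'|,\me(A-\lambda')\}\Ge C_1c>\iota(A)$, so $\lambda'$ is unobstructed for $A$. By Lemma \ref{stab}, $\ind(X-\lambda)=\ind(X-\lambda')=0$. Proposition \ref{normal}, applied with the constant $2L$, gives $X\approx N$ with $N$ normal. Thus $A\approx N\oplus S_{R_k}$, and the latter operator is quasinormal.

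(ii) If $c>d(A)$, then $A\sim_cN\oplus S_R$ for some normal $N$ and some $R$. A normal Fredholm operator has index zero. Hence $\iota(A)\Le C_1c$ by Lemma \ref{stab}.

(iii) We have $d(A)\Le\|A\|$, and $[Q^*Q,Q]=0$ for bounded quasinormal $Q$. Therefore $\|[A^*A,A]\|\lesssim\|A\|^2d(A)$. With $\varphi$ as in the proof of Proposition \ref{model}, put
\[
A_\varepsilon=\int\varphi(t)\,\mathrm e^{itA^*A/\varepsilon^2}A\,\mathrm e^{-itA^*A/\varepsilon^2}\D t.
\]
Then $\|A-A_\varepsilon\|\lesssim\varepsilon^{-2}\|A\|^2d(A)$ and $E(\sigma)A_\varepsilon E(\sigma^\varepsilon)^\perp=0$. If $\nu_f(\sigma^\varepsilon)=0$, then $AE(\sigma^\varepsilon)f=0$, so $\mu_f(\sigma)\Le\|A-A_\varepsilon\|^2\|f\|^2$. Hence \eqref{ac} holds whenever $\varepsilon^3>C\|A\|^2d(A)$.
\end{proof}

\begin{cor}\label{cor}
Let $A$ be a closed operator. The following assertions are valid.
\begin{enumerate}
\item[(i)] If $N$ is normal and $\spec N=\cbb$, then $d(A\oplus N)\Le C\eta(A)$.
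\item[(ii)] $A$ is quasinormal if and only if $\eta(A)=0$.
\item[(iii)] If $\eta(A)<\infty$, then $A$ is the sum of a quasinormal operator and a bounded operator if and only if $\iota(A)<\infty$.
\item[(iv)] If $\sup_n\|A_n\|<\infty$, then $d(A_n)\to0$ if and only if $\eta(A_n)\to0$ and $\iota(A_n)\to0$.
\end{enumerate}
\end{cor}
\begin{proof}
The measures \eqref{munu} are additive under orthogonal sums, and they coincide for a quasinormal operator. Hence $\eta(A\oplus N)\Le\eta(A)$. Also $\iota(A\oplus N)=0$, because $\me(N-\lambda)=0$ for all $\lambda$. This gives (i) and the ``only if'' part of (ii).

A closed operator $Q$ is quasinormal if and only if $(I+Q^*Q)^{-1}$ commutes with $Q(I+Q^*Q)^{-1}$. Up to scalar factors, these two operators are entries of the resolvent of $\left[\begin{smallmatrix}0&Q^*\\Q&0\end{smallmatrix}\right]$ at $i$. They are therefore norm continuous under bounded perturbations of $Q$. If $\eta(A)=0$, then $d(A\oplus N)=0$ by (i). Thus $A\oplus N$ is quasinormal, and so is $A$.

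Assertions (iii) and (iv) are immediate from Theorem \ref{main}.
\end{proof}

\section{Examples}
The first three examples are weighted shifts $A\xi_k=w_k\xi_{k+1}$, where $\{\xi_k\}$ is an orthonormal basis and $w_k\Ge0$. For $f=\sum_kf_k\xi_k$,
\[
\nu_f=\sum_kw_k^2|f_k|^2\delta_{w_k},\qquad\mu_f=\sum_kw_k^2|f_k|^2\delta_{w_{k+1}}.
\]
Hence $\eta(A)^2\Le\sup\{|w_{k+1}^2-w_k^2|\colon w_k\neq0\}$. We begin by showing that the index term is needed.

\begin{exa}\label{e1}
Let $A$ be the creation operator, with $w_k=\sqrt{k+1}$ for $k\in\zbb_+$. Then $\eta(A)\Le1$ and $A$ is $1$-normal. By \eqref{Mmodel}, $\kk_r(A)=\{0\}$ for $r\Ge2$. For every $\lambda$ we have $\me(A-\lambda)=\infty$ and $\ind(A-\lambda)=-1$. Thus $\iota(A)=\infty$, and no bounded perturbation of $A$ is quasinormal. Nevertheless, some bounded perturbation of $A\oplus N$ is quasinormal, where $N$ is as in Corollary \ref{cor}(i).
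\end{exa}

\begin{exa}\label{e2}
Let $A_n$ be the nilpotent shift on $\cbb^{n+1}$ with $w_k^2=1-k/n$ for $0\Le k\Le n$. Then $\|A_n\|=1$ and $\eta(A_n)\Le n^{-1/2}$. Quasinormal matrices are normal, while $\|A_n\xi_0\|=1$ and $A_n^*\xi_0=0$. Hence $d(A_n)\Ge\frac12$. Here all Fredholm indices vanish, as does the supremum in Theorem \ref{KS}. So $\iota$ cannot be replaced by the obstruction known from normal approximation.
\end{exa}

Next we show that Theorem \ref{main}(i) has the optimal order, even for matrices whose singular values stay away from zero.

\begin{exa}\label{e3}
Let $m\Ge2$ and $n=m^2$. Let $A_m$ be the cyclic shift on $\ell^2(\zbb/2n\zbb)$ with $w_k^2=1+|k|/n$ for $|k|\Le n$. Then $\eta(A_m)\Le1/m$. Moreover, $\|M_r(A_m)\|\Le r^2(r^2+1)^{-2}/n<\frac12$ for all $r$, so $\iota(A_m)=0$.

Let $f$ be the unit vector proportional to $\sum_{k=-m}^0\sin(\pi k/m)\xi_k$. Then
\[
\|(A_m-1)f\|\lesssim1/m,\qquad\|(A_m-1)^*f\|^2-\|(A_m-1)f\|^2=1/m^2.
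\]
Hence $\|(A_m-1)^*f\|-\|(A_m-1)f\|\gtrsim1/m$. Translates of quasinormal operators are hyponormal, so
\begin{align}\label{low}
d(A_m\oplus B)\gtrsim1/m\quad\text{for every closed operator }B.
\end{align}
Together with Theorem \ref{main}(i), this shows that $d(A_m)$ and $\eta(A_m)$ are both of exact order $1/m$.

The sets $\sigma^\varepsilon$ cannot be widened by any factor tending to infinity. Indeed, let $\omega\colon\rbb_+\to(0,\infty)$ tend to $\infty$, and put
\[
\sigma^{(\omega)}=\{x\in\rbb_+\colon|x^2-y^2|<\omega(y)\text{ for some }y\in\sigma\}.
\]
Choose $m_j$ such that $\omega>j^2$ on $[jm_j,\infty)$. Let $A=N\oplus\bigoplus_{j\Ge1}jm_jA_{m_j}$, where $N$ is normal with spectrum $\cbb$. Then $\nu_f(\sigma^{(\omega)})=0$ implies $\mu_f(\sigma)=0$, and $\iota(A)=0$. Yet \eqref{low} gives $d(A)\gtrsim j$ for all $j$, so $d(A)=\infty$.
\end{exa}

The last example concerns lower bounds for $d(A)$.

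\begin{exa}\label{e4}
For small $t,\alpha>0$ let
\[
A=\begin{bmatrix}\cos\alpha&\sin\alpha\\\sin\alpha&-\cos\alpha\end{bmatrix}\begin{bmatrix}1&0\\0&1+t\end{bmatrix}.
\]
Then $d(A)\Le\|A-A^*\|\Le t\alpha$. Testing \eqref{ac} with $f=(1,0)$ and $\sigma=\{1+t\}$ gives $\eta(A)\Ge\min\{\sin\alpha,\sqrt t\}$. For $t=\alpha^2$ we get $d(A)\lesssim\eta(A)^3$. So the exponent $3$ in Theorem \ref{main}(iii) is optimal.

Now take $t=\alpha$, and put $A'=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]A$. The matrices $A$ and $A'$ have the same modulus and the same measures $\mu_f,\nu_f$ for every $f$. As in Example \ref{e3}, $\iota(A)=\iota(A')=0$. However,
\[
A'=I+\alpha\begin{bmatrix}0&1\\-1&1\end{bmatrix}+O(\alpha^2),
\]
and the matrix multiplying $\alpha$ is not normal. Hence $d(A')\gtrsim\alpha$, whereas $d(A)\Le\alpha^2$. Thus no function of the measures \eqref{munu} and of $\iota(A)$ is comparable with $d(A)$ from both sides.
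\end{exa}

\section{Remarks and further results}
The obstruction $\iota(A)$ comes only from the displacement allowed in \eqref{ac}. Without displacement, the classical averaging argument for distances to commutants (cf.\ \cite{ros}) gives an unconditional estimate.

\begin{pro}
Let $A$ be closed and $\delta\Ge0$. Suppose that for every $f\in\dz A$ the singular part of $\mu_f$ with respect to $\nu_f$ has mass at most $\delta^2\|f\|^2$. Then $d(A)\Le4\delta$.
\end{pro}
\begin{proof}
Applying the hypothesis to $E(\sigma)f$ gives $\|E(\sigma)^\perp AE(\sigma)\|\Le\delta$ for all Borel sets $\sigma$. Hence $\|WAW-A\|\Le2\delta$ for every $W$ in the abelian group of symmetries $I-2E(\sigma)$. Average $WAW$ weakly with respect to an invariant mean. We obtain $B=A+K$ with $\|K\|\Le2\delta$, such that $B$ commutes with $E$ and
\[
\||A|f\|-2\delta\|f\|\Le\|Bf\|\Le\||A|f\|,\quad f\in\dz A.
\]
Let $B=V|B|$ be the polar decomposition. Both $V$ and the spectral measure of $|B|$ commute with $E$. By the joint spectral theorem, $P_1\Le|B|\Le|A|$, where $P_1=\max\{|A|-2\delta,0\}$. Thus $Q=VP_1$ has modulus $P_1$ and commutes with $E$, so it is quasinormal. Finally, $\|B-Q\|\Le2\delta$.
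\end{proof}

\end{document}
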